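\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}

\title{The classification of admissible partitions of arbitrary Coxeter graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the admissible partitions, in the sense of M\"uhlherr, of all Coxeter graphs, and hence the admissible embeddings between Coxeter groups and between Artin-Tits monoids. M\"uhlherr and Castella obtained the classification when the type of the partition has no infinite label. We prove that a partition of a connected non-spherical graph into two spherical subsets is admissible unless it contains one of three explicit configurations.

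This follows from an extension of Speyer's theorem on the powers of Coxeter elements. Cut a finite, connected, non-spherical Coxeter graph into any number of connected spherical pieces, and multiply the longest elements of the pieces in any order. Then all the powers of the product are reduced if and only if the same three configurations are absent. These configurations also give a short, computer-free proof that the known list in spherical type is complete.
\end{abstract}

\maketitle

\section*{Introduction.}

Let the vertices of a Coxeter graph $\G$ be partitioned into spherical subsets. M\"uhlherr \cite{Mu} found a condition on the partition, \emph{admissibility}, under which the longest elements of the parts generate a Coxeter group whose reduced words stay reduced in $W_\G$. Castella \cite{Ca} proved that such a partition also defines an embedding of Artin-Tits monoids. These embeddings include the LCM-homomorphisms of Crisp and Godelle \cite{C,G} and the morphisms used by Paris in \cite{P}. Admissibility can be tested on two parts at a time. When the union of the two parts is spherical, the admissible pairs are known: M\"uhlherr \cite{Mu2} treated the classical graphs, and Castella \cite{Ca} the exceptional ones. (For homomorphisms of Artin-Tits monoids in spherical type, see also \cite{BGL}.) When the union is not spherical, that is, when the pair gives an infinite label, several families of examples are known: orbits of graph automorphisms, Godelle's partitions, bursts and bipartite partitions. To our knowledge there was no classification.

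We give that classification here (theorems \ref{nonspherical} and \ref{all}). Consider a partition of a connected non-spherical graph into two spherical parts, and call the connected components of the parts \emph{blocks}. M\"uhlherr observed that admissibility forces each vertex to have a neighbour outside its block. We show that this condition is sufficient, with exactly two exceptions. One is a block of type $A_2$ from which hangs a path of type $A$. The other is a block of type $A_3$ from which hang two leaves, as at the branched end of the graphs $E_n$. Definition \ref{obstructions} gives the precise statements. The same configurations account for the two sporadic partitions of $A_{2n}$ and $E_6$, and this allows us to recover the spherical list without any computation in the exceptional groups. All our statements concern Coxeter groups and Artin-Tits monoids. We prove nothing about the injectivity of the induced homomorphisms of Artin-Tits groups, a question raised in \cite[section 3.4]{Ca}.

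The proof does not use the fact that there are only two parts. In theorem \ref{main} we decide, for any partition of a connected non-spherical graph into blocks, whether the product of the longest elements of the blocks has reduced powers. When all blocks are single vertices, this is Speyer's theorem \cite{Sp}, proved earlier in special cases by Fomin and Zelevinsky \cite{FZ} and by Kleiner and Pelley \cite{KP}. Our method adapts a classical idea from the representation theory of quivers. There, preprojective roots are separated from preinjective ones by a linear form, which is the defect in affine type \cite{DR} and comes from a positive eigenvector of the Coxeter transformation otherwise \cite{PT,R}. The new difficulty is that the longest element of a block may permute the simple roots of the block non-trivially. The linear form then has the right signs only if the two ends of each block have comparable neighbourhoods. Proposition \ref{key} shows that this holds as soon as the three configurations are absent.

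\section{Preliminaries.}

\subsection{Generalities on Coxeter groups.}\mbox{}\medskip

Our reference for this subsection is \cite{B}. Let $\G=(m_{ij})_{i,j\in I}$ be a Coxeter matrix, identified with its graph. Two vertices are \emph{neighbours} if $m_{ij}\geqslant 3$, and $m_{ij}$ is then the \emph{label} of the edge. A \emph{leaf} is a vertex with exactly one neighbour. We write $W_\G$ for the Coxeter group, $s_i$ for its generators and $\ell$ for its length. A subset $J\subseteq I$ is \emph{spherical} if $W_J=\langle s_j\mid j\in J\rangle$ is finite, and $r_J$ is then the longest element of $W_J$.

For $i\neq j$ set $n_{ij}=2\cos(\pi/m_{ij})$, with $n_{ij}=2$ if $m_{ij}=\infty$. Thus $n_{ij}=1$ if $m_{ij}=3$, and $n_{ij}^2\geqslant 2$ if $m_{ij}\geqslant 4$. Let $V$ be the real vector space with basis $(e_i)_{i\in I}$ and with the symmetric form given by $(e_i,e_i)=2$ and $(e_i,e_j)=-n_{ij}$. The group $W_\G$ acts on $V$ by $s_i(x)=x-(x,e_i)e_i$. If $I$ is finite, the form is positive definite if and only if $\G$ is spherical. Every root $we_i$ is positive or negative, and $\Phi_J^+$ denotes the set of positive roots supported on $J$.

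Let $J$ be spherical. The positive roots that $r_J$ makes negative are those of $\Phi_J^+$, and
\begin{equation}\label{add}
\ell(r_Jw)=\ell(r_J)+\ell(w)\iff w^{-1}e_j\text{ is positive for all }j\in J .
\end{equation}
We have $r_Je_j=-e_{\theta j}$ for $j\in J$, where $\theta$ is an automorphism of $\G_J$, the \emph{opposition involution}. If $J$ is connected, $\theta$ is non-trivial exactly in the types $A_n$ ($n\geqslant 2$), $D_n$ ($n\geqslant5$ odd), $E_6$ and $I_2(m)$ ($m\geqslant 5$ odd).

A sequence $(J_1,\dots,J_n)$ of spherical subsets is \emph{compatible} if
\[
\ell(r_{J_n}\cdots r_{J_1})=\ell(r_{J_1})+\dots+\ell(r_{J_n}).
\]
Every segment of a compatible sequence is compatible. An infinite sequence is \emph{compatible} if all its finite segments are.

\begin{lem}\label{chain}
Let $(J_t)_{t\geqslant1}$ be a finite or infinite sequence of spherical subsets.
\begin{enumerate}
\item The sequence fails to be compatible if and only if there exist $t<u$ and $\gamma\in\Phi^+_{J_t}$ such that $\gamma'=r_{J_{u-1}}\cdots r_{J_{t+1}}\gamma$ lies in $\Phi^+_{J_u}$.
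\item Suppose that there are linear forms $f_0,f_1,\dots$ on $V$ such that $f_t=f_{t-1}\circ r_{J_t}$ and $f_{t-1}(e_j)<0$ for all $t\geqslant 1$ and all $j\in J_t$. Then the sequence is compatible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $t$, $u$ and $\gamma$, set $w=r_{J_{u-1}}\cdots r_{J_t}$. Then $w^{-1}\gamma'=r_{J_t}\gamma$ is negative. So $w^{-1}e_j$ is negative for some $j\in J_u$, and $(J_t,\dots,J_u)$ is not compatible by \eqref{add}.

Conversely, let $u$ be minimal such that $(J_1,\dots,J_u)$ is not compatible. By \eqref{add}, the root $r_{J_1}\cdots r_{J_{u-1}}e_j$ is negative for some $j\in J_u$. Let $t<u$ be maximal such that $r_{J_t}\cdots r_{J_{u-1}}e_j$ is negative. Then $\gamma=r_{J_{t+1}}\cdots r_{J_{u-1}}e_j$ lies in $\Phi_{J_t}^+$, and $\gamma'=e_j$.

(2) With the notation of (1), we would have
\[
0>f_{u-1}(\gamma')=f_t(\gamma)=f_{t-1}(r_{J_t}\gamma)>0 .\qedhere
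\]
\end{proof}

We shall need the action of $r_J$ on all of $V$. Let $C_J=((e_i,e_j))_{i,j\in J}$, regard $\theta$ as a permutation matrix, and set
\[
G_J=(1+\theta)\,C_J^{-1}.
\]
This matrix is symmetric, because $\theta$ commutes with $C_J$.

\begin{lem}\label{green}
Let $J$ be a connected spherical subset of $I$, and write $G=G_J$.
\begin{enumerate}
\item Let $x\in V$, and set $b_j=\sum_{l\notin J}n_{jl}x_l$ for $j\in J$. Then $r_Jx$ has the same coordinates as $x$ outside $J$, and $(r_Jx)_J=-\theta x_J+Gb$.
\item All entries of $G$ are at least $1$.
\item In type $A_n$, the row of $G$ indexed by an end vertex is $(1,\dots,1)$. In type $A_3$, the middle row is $(1,2,1)$. In type $I_2(m)$ with $m\geqslant4$, the diagonal entries are at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $r_J$ acts as $-\theta$ on the span $V_J$ of the $e_j$, $j\in J$, and trivially on its orthogonal complement. The orthogonal projection of $x$ on $V_J$ is $x_J-C_J^{-1}b$. So $r_Jx=x-(1+\theta)(x_J-C_J^{-1}b)$.

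(2) Fix $l\in J$, and let $\omega\in V_J$ satisfy $(\omega,e_j)=\delta_{jl}$ for $j\in J$. The column of $G$ indexed by $l$ is $\omega-r_J\omega$. Let $l=l_0,\dots,l_k=j$ be the path from $l$ to $j$ in the tree $\G_J$, and let $w=s_{l_k}\cdots s_{l_0}$. The coefficient of $e_j$ in $\omega-w\omega$ is $n_{l_0l_1}\cdots n_{l_{k-1}l_k}\geqslant 1$. One passes from $w$ to $r_J$ by left multiplications that increase the length. Since $\omega$ is dominant, each of them subtracts a non-negative multiple of a simple root from the image of $\omega$.

(3) In type $A_n$, the first and last rows of $C_J^{-1}$ have entries $\frac{n+1-j}{n+1}$ and $\frac j{n+1}$. In type $A_3$, the middle row is $(\frac12,1,\frac12)$. In type $I_2(m)$, with $n=2\cos(\pi/m)$, the diagonal entries of $G$ are $4/(4-n^2)$ if $m$ is even and $1/(2-n)$ if $m$ is odd.
\end{proof}

\subsection{Admissible partitions --- The work of M\"uhlherr and Castella.}\mbox{}\medskip

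\begin{defn}[\cite{Mu}]
A partition $\tilde I$ of $I$ is \emph{spherical} if all its parts are. Its \emph{type} is then the Coxeter matrix of the orders $|r_\al r_\be|$, for $\al,\be\in\tilde I$. It is \emph{admissible} if moreover, for every $w\in\langle r_\al\mid\al\in\tilde I\rangle$ and every $\al\in\tilde I$, the sign of $\ell(ws_i)-\ell(w)$ is the same for all $i\in\al$.
\end{defn}

A \emph{$2$-partition} is a partition with two parts $\al$ and $\be$. Its \emph{alternating sequences} are $(\al,\be,\al,\dots)$ and $(\be,\al,\be,\dots)$. We use the following results of \cite{Mu,Mu2}, in the form in which they are given in \cite[sections 2.2 and 4.1]{Ca}.

\begin{thm}[\cite{Mu,Mu2,Ca}]\label{known}
\mbox{}
\begin{enumerate}
\item A spherical partition $\tilde I$ is admissible if and only if $\{\al,\be\}$ is an admissible partition of $\G_{\al\cup\be}$ for all distinct $\al,\be\in\tilde I$.
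\item A spherical $2$-partition $\{\al,\be\}$ is admissible if and only if its finite alternating sequences of length at most $m=|r_\al r_\be|$ are compatible. In that case $m$ is finite if and only if $\G$ is spherical, and then both alternating products of length $m$ are equal to $r_I$.
\item For a spherical $2$-partition, $|r_\al r_\be|=2$ if and only if no edge joins $\al$ to $\be$, and the partition is then admissible. A spherical $2$-partition is admissible with $|r_\al r_\be|=m\geqslant3$ if and only if it induces, on each connected component of $\G$, an admissible $2$-partition with the same value $m$.
\end{enumerate}
\end{thm}

\section{Products of longest elements.}

In this section $I$ is finite, and $\PP$ is a partition of $I$ into connected spherical subsets, called \emph{blocks}. We number the blocks $J_1,\dots,J_k$ in any order, and we extend this numbering periodically by $J_{t+k}=J_t$. An edge is \emph{outer} if its ends lie in different blocks. Each end is then an \emph{outer neighbour} of the other.

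\subsection{The three obstructions.}\mbox{}\medskip

\begin{defn}\label{obstructions}
An \emph{obstruction} of $\PP$ is one of the following.
\begin{enumerate}
\item[(O1)] A vertex $i$ with no outer neighbour.
\item[(O2)] A block $\{i',i\}$ of type $A_2$, together with distinct one-element blocks $\{p_1\},\dots,\{p_n\}$, $n\geqslant1$, such that the only edges with an end among $i,p_1,\dots,p_n$ are the edges of the path $i',i,p_1,\dots,p_n$, and these all have label $3$.
\item[(O3)] A block $\{i',h,i\}$ of type $A_3$, together with two one-element blocks $\{p\}$ and $\{q\}$, such that the only edges with an end among $i,h,p,q$ are $\{i',h\}$, $\{h,i\}$, $\{i,p\}$ and $\{h,q\}$, and these all have label $3$.
\end{enumerate}
\end{defn}

In the pictures below, the block is drawn in black. The rest of the graph is arbitrary, and is attached at $i'$ only.

\begin{center}\setlength{\unitlength}{1.2pt}
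\begin{picture}(150,48)(-25,-14)
\put(-25,20){(O2)}
\put(-20,-2){$\cdots$}
\put(0,0){\circle*{4}}\put(20,0){\circle*{4}}
\put(40,0){\circle{4}}\put(60,0){\circle{4}}\put(95,0){\circle{4}}
\put(0,0){\line(1,0){38}}\put(42,0){\line(1,0){16}}
\put(62,0){\line(1,0){7}}\put(72,-2){$\cdots$}\put(86,0){\line(1,0){7}}
\put(-2,-11){$i'$}\put(18,-11){$i$}\put(37,-11){$p_1$}\put(57,-11){$p_2$}\put(92,-11){$p_n$}
\end{picture}
\begin{picture}(100,48)(-25,-14)
\put(-25,20){(O3)}
\put(-20,-2){$\cdots$}
\put(0,0){\circle*{4}}\put(20,0){\circle*{4}}\put(40,0){\circle*{4}}
\put(60,0){\circle{4}}\put(20,20){\circle{4}}
\put(0,0){\line(1,0){58}}\put(20,0){\line(0,1){18}}
\put(-2,-11){$i'$}\put(18,-11){$h$}\put(38,-11){$i$}\put(58,-11){$p$}\put(25,19){$q$}
\end{picture}
\end{center}

\begin{thm}\label{main}
Assume that $\G$ is connected and non-spherical, and set $w=r_{J_k}\cdots r_{J_1}$. The following conditions are equivalent:
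\begin{enumerate}
\item $\ell(w^n)=n\,(\ell(r_{J_1})+\dots+\ell(r_{J_k}))$ for all $n\geqslant1$, that is, the periodic sequence $(J_t)_{t\geqslant1}$ is compatible;
\item $\PP$ has no obstruction.
\end{enumerate}
In particular, condition \textup{(1)} does not depend on the order of the blocks.
\end{thm}

The implication $(1)\Rightarrow(2)$ follows from lemma \ref{chain}(1) and the next lemma, which makes no assumption on $\G$. The converse is proved in the next three subsections.

\begin{lem}\label{return}
Consider an obstruction, and let $J=J_t$ be the block of its vertex $i$. Apply $r_{J_{t+1}},r_{J_{t+2}},\dots$ successively to $e_i$. Then there is $u>t$ with $J_u=J$ such that the root stays positive until $r_{J_u}$ is applied, and equals $e_i$ just before that.
\end{lem}

\begin{proof}
We use two remarks. The longest element of a block fixes every vector whose support neither meets the block nor is adjacent to it. Between two successive occurrences of a block, every other block occurs exactly once.

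In case (O1), all blocks other than $J$ fix $e_i$, and we take $u=t+k$.

In case (O2), set $\gamma_a=e_i+e_{p_1}+\dots+e_{p_a}$ for $0\leqslant a\leqslant n$. By lemma \ref{green}, $r_J$ fixes $\gamma_a$ for $a\geqslant1$. The reflection $s_{p_a}$ exchanges $\gamma_{a-1}$ and $\gamma_a$ and fixes the other $\gamma_b$. The remaining blocks fix every $\gamma_a$. By the second remark, the root takes the successive values
\[
\gamma_0,\ \gamma_1,\ \dots,\ \gamma_n,\ \gamma_{n-1},\ \dots,\ \gamma_0 .
\]
The last change is made by $s_{p_1}$, and $J$ occurs before $\{p_1\}$ occurs again.

In case (O3), set
\[
\gamma_0=e_i,\quad \gamma_1=e_i+e_p,\quad \gamma_2=e_i+e_h+e_p,\quad \gamma_3=e_i+e_h+e_q .
\]
Between two occurrences of $J$, only $s_p$ and $s_q$ move the vectors supported on $\{i,h,p,q\}$. They do not change the coefficient of $e_i$. Their product exchanges $\gamma_0$ with $\gamma_1$, and $\gamma_2$ with $\gamma_3$. By lemma \ref{green}, $r_J$ exchanges $\gamma_1$ with $\gamma_2$ and fixes $\gamma_3$. Applying $s_ps_q$ and $r_J$ alternately, we obtain
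\[
\gamma_0,\ \gamma_1,\ \gamma_2,\ \gamma_3,\ \gamma_3,\ \gamma_2,\ \gamma_1,\ \gamma_0 ,
\]
and we take $u=t+4k$.
\end{proof}

\subsection{A Perron-Frobenius vector.}\mbox{}\medskip

Until the end of this section, $\G$ is connected and $\PP$ has no obstruction. In particular $k\geqslant 2$. We denote by $C$, $G$ and $\theta$ the block diagonal $I\times I$ matrices formed by the $C_J$, the $G_J$ and the opposition involutions of the blocks.

Let $j\in J_t$ and $l\in J_u$ lie in different blocks, with $1\leqslant t,u\leqslant k$. Set $\eps(j,l)=1$ if $u<t$, and $\eps(j,l)=-1$ if $u>t$. For a real number $z\geqslant1$, let $N(z)$ be the matrix whose $(j,l)$ entry is $n_{jl}z^{\eps(j,l)}$ if $j$ and $l$ lie in different blocks, and $0$ otherwise.

\begin{lem}\label{PF}
There exist $z\geqslant1$, $\la>0$ and a vector $v$ with positive coordinates such that $GN(z)v=\la v$, and such that
\[
\text{either}\quad z>1\text{ and }\la=z+z^{-1},\qquad\text{or}\quad z=1\text{ and }\la\leqslant2 .
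\]
\end{lem}

\begin{proof}
The matrix $GN(z)$ is non-negative. By lemma \ref{green}(2), its $(j,l)$ entry is positive whenever $l$ is an outer neighbour of some vertex of the block of $j$. Since $\G$ is connected and every vertex has an outer neighbour, this matrix is irreducible. By the Perron-Frobenius theorem, its spectral radius $\mu(z)$ is a positive eigenvalue with a positive eigenvector.

If $\mu(1)\leqslant2$, take $z=1$. Otherwise, observe that $z^{-1}GN(z)$ tends to a strictly block triangular matrix as $z\to\infty$, so that $\mu(z)/z\to0$. By continuity, $\mu(z)=z+z^{-1}$ for some $z>1$.
\end{proof}

We fix such $z$, $\la$ and $v$, and set $c=N(z)v$. All coordinates of $c$ are positive. Since $\theta G=G$ and $CG=1+\theta$, we have
\begin{equation}\label{eigen}
\la v=Gc,\qquad \theta v=v,\qquad \la\,(Cv)_j=c_j+c_{\theta j}>0\quad(j\in I).
\end{equation}

For an outer edge oriented from $j$ to $l$, and for a block $K$, set
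\[
y_{jl}=n_{jl}\,z^{\eps(j,l)}\,\frac{v_l}{v_j},\qquad\qquad a_K=\frac1\la\sum_{j\in K}c_j .
\]
Then
\begin{equation}\label{edges}
y_{jl}\,y_{lj}=n_{jl}^2,\qquad\qquad c_j=v_j\sum_l y_{jl},
\end{equation}
where the sum runs over the outer neighbours of $j$. From $\la v=Gc$ and lemma \ref{green}(2) we obtain $v_j\geqslant a_K$ for all $j\in K$. We also obtain $\la v_l\geqslant G_{ll}c_l\geqslant G_{ll}v_ly_{lj}$, and therefore
\begin{equation}\label{lower}
y_{jl}\geqslant \frac{n_{jl}^2\,G_{ll}}{\la}\geqslant\frac1\la .
\end{equation}
Summing \eqref{edges} over $j\in K$ and using $v_j\geqslant a_K$, we get
\begin{equation}\label{upper}
\sum y_{jl}\leqslant\la ,
\end{equation}
where the sum now runs over all outer edges leaving the block $K$.

\subsection{Comparison of the two ends of a block.}\mbox{}\medskip

\begin{prop}\label{key}
If $z>1$, then $c_{\theta j}<z^2c_j$ for all $j\in I$. If $z=1$, then $c_{\theta j}=c_j$ for all $j\in I$.
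\end{prop}

To treat both cases together, let us call a real number $y$ \emph{small} if $y\leqslant z^{-1}$ and $y<1$. Since $\la\leqslant z+z^{-1}$, a small number $y>0$ has the following properties:
\begin{equation}\label{small}
y<\frac2\la,\qquad\qquad \la-\frac1y\ \text{ is small},\qquad\qquad \frac1y>\la-\frac2\la .
\end{equation}
The first two are immediate, both for $z>1$ and for $z=1$. The first also holds when $y\leqslant0$, so the third follows by applying it to $\la-1/y$.

\begin{lem}\label{step}
Let $(j,l)$ be an outer edge such that $y_{jl}$ is small, and let $K$ be the block of $l$. Then $m_{jl}=3$, and $K$ has type $A_1$ or $A_2$. Apart from $(l,j)$, at most one outer edge leaves $K$, and its value of $y$ is small.
\end{lem}

\begin{proof}
By \eqref{lower} and \eqref{small} we have $n_{jl}^2G_{ll}<2$. Hence $m_{jl}=3$, $G_{ll}<2$ and $y_{lj}=1/y_{jl}$. By \eqref{upper}, the values of $y$ on the other outer edges leaving $K$ have sum at most $\la-1/y_{jl}$. This number is small, hence less than $2/\la$. By \eqref{lower} there is at most one such edge. Every vertex of $K$ has an outer neighbour, so $K$ has at most two vertices. Lemma \ref{green}(3) excludes the types $I_2(m)$ with $m\geqslant4$.
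\end{proof}

\begin{lem}\label{leaf}
Assume that $\la^2\geqslant2$, and let $j$ be a vertex such that $v_j/c_j>\la-1/\la$. Then $j$ has exactly one outer neighbour $l$. Moreover $m_{jl}=3$ and $l$ is a leaf of $\G$.
\end{lem}

\begin{proof}
We have $\la-1/\la\geqslant\la/2$, so $\sum_ly_{jl}=c_j/v_j<2/\la$. By \eqref{lower}, $j$ has a single outer neighbour $l$, and $m_{jl}=3$. Then $y_{lj}=v_j/c_j>\la-1/\la$. By \eqref{lower} and \eqref{upper}, no other outer edge leaves the block of $l$. This block is therefore $\{l\}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{key}]
Suppose that the proposition fails. In both cases there is a vertex $i$ with $c_{\theta i}\geqslant z^2c_i$ and $c_{\theta i}>c_i$. In particular $\theta i\neq i$. By \eqref{eigen}, the number
\[
d=\frac{c_i}{(Cv)_i}=\frac{\la\, c_i}{c_i+c_{\theta i}}
\]
satisfies $d\leqslant\la/(1+z^2)\leqslant z^{-1}$. If $z=1$, it also satisfies $d<\la/2\leqslant1$. So $d$ is small. Let $J$ be the block of $i$.

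\medskip\noindent\emph{First case: $J$ has type $A_2$.}
Here $(Cv)_i=v_i$, so $\sum_ly_{il}=d$. By \eqref{lower} and \eqref{small}, exactly one outer edge leaves $i$, and its value of $y$ is small. Follow this edge. Each time a block is entered, leave it by its other outer edge, if there is one. By lemma \ref{step}, all edges followed have label $3$ and a small value of $y$. All blocks entered have type $A_1$ or $A_2$ and at most two outer edges. So either we return to $J$, or we pass through distinct blocks and stop at a block with a single outer edge.

Suppose that we return to $J$ after $L$ edges. Since $\theta v=v$, the vector $v$ is constant on each block visited. The product of the values of $y$ along the walk is therefore $z^E$, where $E$ is the sum of the corresponding signs $\eps$. These signs are not all equal to $-1$, because the index of the block cannot increase at every step of a closed walk. Hence $E>-L$. But a product of $L$ positive small numbers is at most $z^{-L}$ and is less than $1$. This is a contradiction, whether $z>1$ or $z=1$.

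So the walk stops. Every vertex has an outer neighbour. Hence the last block is a single vertex, and each block of type $A_2$ is entered and left through different vertices. The last block of type $A_2$ on the walk (possibly $J$), together with the blocks that follow it, is an obstruction (O2). This is a contradiction.

\medskip\noindent\emph{Second case: $J$ has type $A_n$ with $n\geqslant3$, and $i$ is an end vertex.}
Rescale $v$ so that $v_i=1$. By lemma \ref{green}(3) we have $\sum_{j\in J}c_j=\la$, that is, $a_J=1$. Hence $c_j\geqslant v_j/\la\geqslant1/\la$ for all $j\in J$, and so $\la^2\geqslant3$. The sum of the $c_j$ over the $n-2$ inner vertices of $J$ equals
\[
\la-(c_i+c_{\theta i})=\la-\frac{\la c_i}{d}\leqslant\la-\frac1d .
\]
This sum is small, hence less than $2/\la$. It follows that $n=3$, and that $c_h$ is small, where $h$ is the middle vertex.

Lemma \ref{green}(3) gives $v_h=1+c_h/\la$. By \eqref{small},
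\[
\frac{v_h}{c_h}=\frac1{c_h}+\frac1\la>\la-\frac1\la .
\]
Next, the inequality $\la c_h\geqslant v_h=1+c_h/\la$ gives $c_h\geqslant\la/(\la^2-1)$. Therefore
\[
\frac{c_i}{d}=1-\frac{c_h}\la\leqslant\frac{\la^2-2}{\la^2-1}.
\]
Using \eqref{small} for $d$, we obtain
\[
\frac{v_i}{c_i}\geqslant\frac1d\cdot\frac{\la^2-1}{\la^2-2}>\frac{\la^2-2}{\la}\cdot\frac{\la^2-1}{\la^2-2}=\la-\frac1\la .
\]
Lemma \ref{leaf} applies to both $i$ and $h$, and produces an obstruction (O3). This is a contradiction.

\medskip\noindent\emph{Remaining cases.}
We have $c_i\geqslant v_i/\la$ and $d<2/\la$, so $(Cv)_i=c_i/d>v_i/2$. In other words
\begin{equation}\label{threehalves}
\sum_{j\in J,\ j\neq i}n_{ij}v_j<\tfrac32\,v_i .
\end{equation}
We show that this contradicts $\theta v=v$ and the positivity of $Cv$. That positivity implies in particular $v_j>v_l/2$ whenever $j$ and $l$ are neighbours in $J$.
\begin{itemize}
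\item Type $I_2(m)$, $m\geqslant5$ odd. The left side of \eqref{threehalves} is $2\cos(\pi/m)\,v_i>\frac32v_i$.
\item Type $A_n$, with $i$ an inner vertex. The function $v$ is concave and symmetric on the path $J$. So the neighbour of $i$ in the direction of $\theta i$ has value at least $v_i$. The other neighbour has value greater than $v_i/2$.
\item Type $D_n$, $n\geqslant5$ odd. The vertices $i$ and $\theta i$ are adjacent to the branch vertex $b$. The third neighbour $b'$ of $b$ has another neighbour in $J$, so $2v_{b'}>v_b+v_{b'}/2$, that is, $v_{b'}>\frac23v_b$. Then $2v_b>2v_i+\frac23v_b$, so $v_b>\frac32v_i$.
\item Type $E_6$. Let $x_1,x_2,x_3,x_2,x_1$ be the values of $v$ along the path with five vertices. We have $2x_3>2x_2+x_3/2$, so $x_3>\frac43x_2$. Then $2x_2>x_1+x_3$ gives $x_2>\frac32x_1$. Finally $x_1+x_3>(\frac12+\frac43)x_2>\frac32x_2$. This covers both positions of $i$.
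\end{itemize}
All blocks with a non-trivial opposition involution have now been considered.
\end{proof}

\subsection{End of the proof of theorem \ref{main}.}\mbox{}\medskip

Assume in addition that $\G$ is non-spherical. We construct linear forms $f_t$ satisfying the hypotheses of lemma \ref{chain}(2).

\subsubsection{The case $z>1$.}
Set $v^{(0)}=v$ and $v^{(t)}=r_{J_t}v^{(t-1)}$. We claim that, for $0\leqslant t\leqslant k$, the vector $v^{(t)}$ agrees with $z^2v$ on $J_1\cup\dots\cup J_t$ and with $v$ elsewhere. Suppose that this holds for $t-1$. For $j\in J_t$ we then have
\[
\sum_{l\notin J_t}n_{jl}\,v^{(t-1)}_l=\sum_{l\notin J_t}n_{jl}\,z^{1+\eps(j,l)}v_l=z\,c_j .
\]
By lemma \ref{green}(1) and \eqref{eigen}, $v^{(t)}_j=-v_j+z\la v_j=z^2v_j$. This proves the claim. The same computation and proposition \ref{key} give
\[
(e_j,v^{(t-1)})=(Cv)_j-z\,c_j=\frac{c_{\theta j}-z^2c_j}{\la}<0\qquad(j\in J_t).
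\]
Since $v^{(t+k)}=z^2v^{(t)}$, the left side is negative for all $t\geqslant1$. The forms $f_t=(\,\cdot\,,v^{(t)})$ have the required properties.

\subsubsection{The case $z=1$.}
Now $\theta c=c$ by proposition \ref{key}, so \eqref{eigen} gives
\[
(e_j,v)=(Cv)_j-c_j=\Bigl(\frac2\la-1\Bigr)c_j\qquad(j\in I).
\]
Suppose that $\la<2$. The symmetric matrix with entries $v_jv_l\,(e_j,e_l)$ then has positive row sums and non-positive entries off the diagonal. It is strictly diagonally dominant, hence positive definite, and $\G$ is spherical. This is excluded. So $\la=2$ and $Gc=2v$.

For $j$ and $l$ in different blocks, set $\eps_t(j,l)=1$ if the block of $l$ occurs before the block of $j$ in the sequence $J_{t+1},J_{t+2},\dots$, and $\eps_t(j,l)=-1$ otherwise. Define
\[
f_t(e_j)=\sum_l\eps_t(j,l)\,n_{jl}\,v_l ,
\]
where $l$ runs over the outer neighbours of $j$. For $j\in J_t$ we have $f_{t-1}(e_j)=-c_j<0$, and
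\[
f_{t-1}(r_{J_t}e_j)=c_{\theta j}=c_j=f_t(e_j).
\]
For $l\notin J_t$, lemma \ref{green}(1) and the symmetry of $G$ give
\[
f_{t-1}(r_{J_t}e_l)=f_{t-1}(e_l)-\sum_{j\in J_t}(Gc)_j\,n_{jl}=f_{t-1}(e_l)-2\sum_{j\in J_t}n_{lj}v_j .
\]
This equals $f_t(e_l)$. Indeed, from $t-1$ to $t$ the sign attached to $(l,j)$ changes from $1$ to $-1$ when $j\in J_t$, and the other signs attached to $l$ do not change. So $f_t=f_{t-1}\circ r_{J_t}$, and theorem \ref{main} is proved.\qed

\section{Classification.}

The \emph{blocks} of a spherical $2$-partition $\{\al,\be\}$ are the connected components of $\G_\al$ and of $\G_\be$. Its \emph{obstructions} are those of the partition into blocks. The outer neighbours of a vertex are its neighbours in the other part.

The element $r_\al$ is the product, in any order and with additive lengths, of the longest elements of the blocks contained in $\al$. The same holds for $r_\be$. So if we list first the blocks of one part and then those of the other, the periodic sequence of blocks is compatible if and only if all alternating sequences are.

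\subsection{Admissible $2$-partitions of non-spherical Coxeter graphs.}\mbox{}\medskip

\begin{thm}\label{nonspherical}
A spherical $2$-partition of a non-spherical Coxeter graph $\G$ is admissible if and only if it has no obstruction and no connected component of $\G$ is spherical.
\end{thm}

\begin{proof}
By theorem \ref{known}(2), the partition is admissible if and only if all its alternating sequences are compatible. This can be tested separately in each connected component. It fails in a spherical component, where lengths are bounded. In a non-spherical component, theorem \ref{main} applies.
\end{proof}

Each of (O2) and (O3) contains a leaf whose edge has label $3$. Hence:

\begin{cor}
Let $\G$ be connected and non-spherical, and assume that no leaf of $\G$ lies on an edge with label $3$. Then a spherical $2$-partition of $\G$ is admissible if and only if every vertex has a neighbour in the other part.
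\end{cor}

\begin{exmp}\label{tripod}
Let $\G$ be a non-spherical tree with all labels equal to $3$, consisting of a branch vertex and three arms with $a\leqslant b\leqslant c$ vertices. Suppose that (O1) does not occur. Then every leaf is a block, and a block with at least three vertices has type $A_3$ and is centred at the branch vertex. A block of type $A_2$ always gives rise to (O2). A central block of type $A_3$ gives (O3) exactly when $(a,b)=(1,2)$.

So the bipartite partition is the only admissible $2$-partition when $(a,b)=(1,2)$. Otherwise there is one more for each choice of two arms having at least two vertices each. For $(a,b,c)=(1,3,4)$, for example, this gives a non-bipartite admissible $2$-partition of a graph with no non-trivial automorphism.
\end{exmp}

\begin{cor}
The admissible $2$-partitions of the connected affine Coxeter graphs are the following.
\begin{itemize}
\item For $\tilde A_n$ \textup{(}$n\geqslant2$\textup{)}: those whose blocks have at most two vertices.
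\item For $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$: those whose blocks have at most two vertices and in which every leaf is a block.
\item For $\tilde A_1$, $\tilde G_2$ and $\tilde E_8$: the bipartite partition.
\item For $\tilde E_6$, $\tilde E_7$ and $\tilde F_4$: the bipartite partition and, up to symmetry, one other, in which a single block has more than one vertex. For $\tilde E_6$ and $\tilde E_7$ this block has type $A_3$, is centred at the branch vertex and contains no leaf. For $\tilde F_4$ it has type $B_2$.
\end{itemize}
\end{cor}

\begin{proof}
All proper subsets of an affine graph are spherical. In the absence of (O1), every leaf is a block, and a vertex with two neighbours in its block is a branch vertex. In the first two lines, a branch vertex has at most one neighbour that is not a leaf. So the absence of (O1) is exactly the stated condition, and (O3) is then impossible. So is (O2), because no leaf is joined by an edge with label $3$ to a vertex of valency two.

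For $\tilde A_1$ and $\tilde G_2$, all blocks must be single vertices. The graphs $\tilde E_n$ are covered by example \ref{tripod}. In $\tilde F_4$, a block with more than one vertex is one of the two inner edges. The edge with label $3$ gives (O2), and the edge with label $4$ gives no obstruction.
\end{proof}

\subsection{Admissible $2$-partitions of spherical Coxeter graphs.}\mbox{}\medskip

Here is the known list. Only the proof of its completeness is new.

\begin{prop}[{\cite{Mu2}, \cite[section 4.2]{Ca}}]\label{spherical}
The admissible $2$-partitions $\{\al,\be\}$ of the connected spherical Coxeter graphs, with their values $m=|r_\al r_\be|$, are:
\begin{enumerate}
\item the bipartite partitions, where $m$ is the Coxeter number;
\item the partition of $A_{2n}$, $n\geqslant2$, with a central block of type $A_2$, where $m=2n$;
\item the partition of $E_6$ with a central block of type $A_3$ containing no leaf, where $m=8$;
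\item the partition of $F_4$ with a central block of type $B_2$, where $m=8$.
\end{enumerate}
In the last three cases, all other blocks are single vertices.
\end{prop}

\begin{proof}
For the admissibility of these partitions and the values of $m$, we refer to \cite[section 4.2]{Ca}. Let $\{\al,\be\}$ be an admissible $2$-partition of a connected spherical graph $\G$.

Suppose first that it has an obstruction, with $i\in\al$ say. Apply $r_\be,r_\al,r_\be,\dots$ successively to $e_i$. The proof of lemma \ref{return} shows that the root stays positive during $N$ steps and then equals $e_i$. Here $N=1$ for (O1), $N=2n+1$ for (O2), and $N=7$ for (O3). The next step applies $r_\al$, so the alternating sequence of length $N+2$ starting with $\al$ is not compatible. Hence $m\leqslant N+1$. The first $m$ steps have product $r_I$, which makes $e_i$ negative. Hence $m=N+1$, and $r_Ie_i=r_\al e_i$.

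Since $\G$ is connected, $m\neq2$, so (O1) does not occur. In the other two cases, the opposition involution of $\G$ exchanges $i$ and $i'$. It also preserves $\al$ and $\be$, because $m$ is even and so $r_I$ commutes with $r_\al$ and $r_\be$. The graph and the partition are therefore determined by symmetry. We obtain case (2) from (O2), and case (3) from (O3).

Suppose now that there is no obstruction. The graph $\G$ is a tree. Either it is a path with at most one label greater than $3$, or all its labels are $3$ and it has a single branch vertex, of valency three. A block with at least three vertices would have type $A_3$, be centred at the branch vertex and contain no leaf. Then $\G$ would be $E_6$, $E_7$ or $E_8$, and (O3) would occur. Next consider a block of type $A_2$. On one of its two sides there is no branch vertex and no label greater than $3$, so (O2) would occur. Finally, a block of type $I_2(m')$ with $m'\geqslant4$ contains no leaf, which forces $\G=F_4$ and case (4). If all blocks are single vertices, we are in case (1).
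\end{proof}

\subsection{Admissible partitions and Artin-Tits monoids.}\mbox{}\medskip

We now allow $\G$ to have arbitrary rank. Let $B^+_\G$ be its Artin-Tits monoid, with generators $\boldsymbol s_i$. The \emph{simple} elements of $B_\G^+$ are the lifts $\boldsymbol w$ of the elements $w\in W_\G$ obtained from reduced expressions. A product $\boldsymbol r_{J_1}\cdots\boldsymbol r_{J_n}$ is simple if and only if $(J_1,\dots,J_n)$ is compatible.

\begin{thm}\label{all}
Let $\tilde I$ be a spherical partition of a Coxeter graph $\G$, and let $\tilde\G=(\tilde m_{\al\be})$ be a Coxeter matrix over $\tilde I$. The following conditions are equivalent.
\begin{enumerate}
\item The partition $\tilde I$ is admissible, of type $\tilde\G$.
\item The map $\boldsymbol s_\al\mapsto\boldsymbol r_\al$ extends to a morphism $B^+_{\tilde\G}\to B^+_\G$ that sends simple elements to simple elements.
\item For all distinct $\al,\be\in\tilde I$, one of the following holds:
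\begin{enumerate}
\item $\tilde m_{\al\be}=2$, and no edge joins $\al$ to $\be$;
\item $3\leqslant\tilde m_{\al\be}<\infty$, and on each connected component of $\G_{\al\cup\be}$ the pair $\{\al,\be\}$ induces one of the $2$-partitions of proposition \ref{spherical}, with $m=\tilde m_{\al\be}$;
\item $\tilde m_{\al\be}=\infty$, no connected component of $\G_{\al\cup\be}$ is spherical, and the $2$-partition $\{\al,\be\}$ of $\G_{\al\cup\be}$ has none of the obstructions \textup{(O1)}, \textup{(O2)}, \textup{(O3)}.
\end{enumerate}
\end{enumerate}
When they hold, the $r_\al$ generate a Coxeter group of type $\tilde\G$, and the morphism in \textup{(2)} is injective and respects lcm's, gcd's and normal forms.
\end{thm}

\begin{proof}
The equivalence of (1) and (3) follows from theorem \ref{known}, theorem \ref{nonspherical} and proposition \ref{spherical}. That (1) implies (2) and the last assertions is proved in \cite[Thm.~1.1]{Mu} and \cite[sections 3.2 and 3.4]{Ca}.

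Assume (2), fix $\al\neq\be$, and set $m=|r_\al r_\be|$. The alternating sequences of length at most $\tilde m_{\al\be}$ are compatible. If $m$ is finite, an alternating product of length $m+1$ equals one of length $m-1$, so its sequence is not compatible. Hence $\tilde m_{\al\be}\leqslant m$. If $\tilde m_{\al\be}$ is finite, the braid relation shows that $m$ divides it. So $m=\tilde m_{\al\be}$ in all cases, and (1) follows from theorem \ref{known}.
\end{proof}

\begin{rem}
For an infinite label, Godelle's definition of an LCM-homomorphism \cite{G} requires $\{i\}\cup\be$ to be non-spherical for every $i\in\al$, and symmetrically. Condition (c) is the exact replacement for this requirement. In particular, theorem \ref{all} removes the hypothesis that all labels be finite from the description of foldings given in \cite[section 4.3]{Ca}.
\end{rem}

\end{document}
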